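\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=80pt,vmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
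\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Fib}{\mathsf{Fib}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Non-pivotal finite tensor categories below index four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite tensor categories, bounded objects, Jones spectrum, Frobenius--Perron dimension, Nichols algebras, reflection functors}

\begin{abstract}
We show that Temperley--Lieb theory does not account for all objects of Frobenius--Perron dimension less than $2$ in finite tensor categories. In characteristic zero, $2\cos(\pi/N)>0$ is the dimension of a projective object in a non-semisimple finite tensor category if and only if $N$ is even. No such object is isomorphic to its double dual, and for $N\ge 8$ each one comes from a Nichols algebra of length three. For $N=5$ we construct two examples of a different kind, in characteristics $2$ and $3$. We also describe all subobjects of the tensor product of a simple object and a bounded object, in an arbitrary tensor category.
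\end{abstract}

\maketitle

\section*{Introduction}

Building on the $N$-spherical functors of \cite{DKS}, Coulembier and Etingof defined in \cite{CE} what it means for an object $X$ of a tensor category to be \emph{$N$-bounded}. In a finite tensor category, $X$ is strictly $N$-bounded precisely when $\FPdim X=2\cos(\pi/N)$, so that its `index' $\FPdim(X\otimes X^\ast)$ lies in the discrete part of the Jones spectrum \cite{Jo}. For fusion categories, such objects are studied through Temperley--Lieb algebras and ADE diagrams, see \cite{GHJ, EM}. The non-semisimple categories $\Ver_{p^n}$ of \cite{BE, BEO} are also built from Temperley--Lieb algebras. They control the bounded objects in finite symmetric tensor categories by \cite{CE}, and by \cite{CF} they even control all finite symmetric tensor categories in characteristic $p$.

All of this rests on an isomorphism $X\simeq X^{\ast\ast}$. The theory of \cite{CE} does not need one, but the non-pivotal example in \cite[\S 5.5]{CE} lives in a category that is not finite. One can thus ask whether, for finite tensor categories, the Temperley--Lieb picture is already complete.

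In this paper we show that it is not. We find an infinite series of non-pivotal examples in characteristic zero, one for each even $N\ge4$, and characterise this series. We also find two examples with $N=5$ in small characteristic. The contents are as follows.

Section~\ref{SecPrel} collects the results we use. In Section~\ref{SecGen} we work in an arbitrary tensor category. For a simple object $S$ and a strictly $N$-bounded object $X$, we prove that each subobject of $S\otimes X$ comes from a factorisation of $S$ as a tensor product. Hence $S\otimes X$ has length at most $N-2$. In a finite tensor category generated by bounded objects, the dimension of each simple object is then a ratio of products of sines. The proof adapts the reflection functors of \cite{BGP, DlR}.

Section~\ref{SecProj} contains the main result, Theorem~\ref{ThmMain}. In characteristic zero, the dimensions below $2$ of non-zero projective objects in non-semisimple finite tensor categories are exactly
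\[
\sqrt2,\quad \sqrt3,\quad 2\cos(\pi/8),\quad 2\cos(\pi/10),\quad 2\cos(\pi/12),\quad\dots
\]
For $N\ge8$, the category generated by $X\otimes X^\ast$ is moreover always a category of modules over a Nichols algebra of length three. Our construction is inspired by the passage from $\Ver_{2^n}$ to $\Ver_{2^{n+1}}$ in \cite{BE} and by the graded extensions in \cite{DaR}. The new point is that, once pivotality is given up, this doubling of $N$ is possible in characteristic zero and can start from any $\mathfrak{sl}_2$ Verlinde category.

In Section~\ref{SecOdd} we show that odd $N$ can occur too. In characteristics $2$ and $3$ we construct finite tensor categories, with $15$ and $40$ simple objects, generated by an object whose dimension is the golden ratio and on which the double dual has order $3$ and $4$. They are subcategories of a fibre product of the two Fibonacci categories.

We do not obtain a classification of all bounded objects in finite tensor categories. In particular, we do not know whether non-pivotal examples with $N$ odd exist in characteristic zero.

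\section{Preliminaries}\label{SecPrel}

\subsection{Notation and conventions}

\subsubsection{}
Let $\bk$ be an algebraically closed field. We follow \cite{EGNO} for tensor categories over $\bk$ and write $\ell(Y)$ for the length of an object $Y$. We write $X_i$, for $i\in\mZ$, for the iterated duals of $X=X_0$. Thus $X_{i+1}=X_i^\ast$, and we have
\[
\ev: X_{i+1}\otimes X_i\to\unit,\qquad \co:\unit\to X_i\otimes X_{i+1}.
\]
We call $X$ \textbf{pivotal} if $X\simeq X^{\ast\ast}$. Every object of a semisimple tensor category is pivotal.

\subsubsection{}\label{Finite}
In a finite tensor category, projective and injective objects coincide, and they are stable under duality and under tensoring with any object. The injective hull $I(\unit)$ of $\unit$ has an invertible top. See \cite[\S 6.1 and \S 6.4]{EGNO}.

\subsection{Bounded objects}

\subsubsection{}\label{Cont}
Let $\mV_k(X)\subset X_{k-1}\otimes\cdots\otimes X_1\otimes X_0$ be the intersection of the kernels of the $k-1$ evaluations, with $\mV_0=\unit$ and $\mV_{-1}=0$. This is the homology in degree $0$ of the continuant complex $\mE_k(X)$ of \cite{CE}. By \cite[Theorems~4.2.1 and~4.2.3]{CE}, we can define $X$ to be \textbf{strictly $N$-bounded} if $\mV_{N-1}(X)=0\neq \mV_{N-2}(X)$, and then all $X_i$ are strictly $N$-bounded. By the same theorems and \cite[\S 2.2]{CE}, in that case the sequence
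\begin{equation}\label{EqV}
0\to \mV_{k+1}(X_0)\to \mV_k(X_1)\otimes X_0\to \mV_{k-1}(X_2)\to0
\end{equation}
is exact for $0\le k\le N-2$. The epimorphism is adjoint to the inclusion $\mV_k(X_1)\subset \mV_{k-1}(X_2)\otimes X_1$.

\subsubsection{}\label{FP}
For $N\ge3$, strictly $N$-bounded objects are simple, by \cite[Theorem~4.3.1]{CE}. In a finite tensor category, every object of dimension less than $2$ is strictly $N$-bounded for some $N$, and then has dimension $2\cos(\pi/N)$, by \cite[Theorem~5.1.1]{CE}. By \eqref{EqV}, we then have $\FPdim\mV_k(X)=[k+1]$ for $k<N$, where
\[
[j]:=\frac{\sin(j\pi/N)}{\sin(\pi/N)}.
\]

\subsection{Nichols algebras and graded extensions}

\subsubsection{}\label{Nichols}
Let $V$ be an object of a tensor category with braiding $c$. The \textbf{Nichols algebra} $\fB(V)$ is the graded Hopf algebra, generated by the primitive object $V$, whose component of degree $n$ is the image of the braided symmetriser $\Sigma_n\in\End(V^{\otimes n})$.

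A right $\fB(V)$-module is a morphism $\rho:U\otimes V\to U$ whose $n$-th iterate vanishes on $U\otimes\ker\Sigma_n$ for all $n$. A left comodule is a morphism $\delta:W\to V\otimes W$ whose $n$-th iterate takes values in $\operatorname{im}\Sigma_n\otimes W$ for all $n$. In both cases tensor products are given by the braided Leibniz rule.

\subsubsection{}\label{Ext}
Let $\cB$ be a finite tensor category, $\BrPic(\cB)$ its group of invertible bimodule categories, and $G$ a finite group. A homomorphism $G\to\BrPic(\cB)$ is realised by the components of a $G$-graded extension of $\cB$ if two obstructions vanish. The first lies in $H^3(G,A)$, where $A$ is the finite group of invertible objects in the Drinfeld centre $\cZ(\cB)$. The second lies in $H^4(G,\bk^\times)$. This is \cite[Theorem~1.3]{ENO2} for fusion categories, and \cite[\S 8]{DN} in general.

In characteristic zero, each $\gamma\in\BrPic(\cB)$ of finite order is therefore the component of degree $1$ in a $\mZ/m$-graded extension, for some $m$. Indeed, $H^4(\mZ/m,\bk^\times)=0$, and the first obstruction vanishes after replacing $m$ by a multiple, since $H^3(\widehat{\mZ},A)=0$.

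\section{General theory}\label{SecGen}

Let $\cC$ be a tensor category and let $X\in\cC$ be strictly $N$-bounded, with $N\ge3$. All statements in this section have mirror images, obtained by reversing the tensor product.

\subsection{Subobjects}

\begin{theorem}\label{ThmSub}
Let $S\in\cC$ be simple.
\begin{enumerate}
\item For each subobject $U\subset S\otimes X$ there are $0\le k\le N-2$, a simple object $Z$ and an isomorphism $S\simeq Z\otimes\mV_k(X^\ast)$, under which $U$ becomes
\[
Z\otimes\mV_{k+1}(X)\;\subset\; Z\otimes \mV_k(X^\ast)\otimes X.
\]
\item We have $\ell(S\otimes X)\le N-2$.
\end{enumerate}
\end{theorem}

\subsubsection{Reflection functors}
Let $\cR_i$ be the abelian category of triples $(A,B,f)$, with $A,B\in\cC$ and $f:B\to A\otimes X_i$. We usually omit $f$, and we write $f^\flat:B\otimes X_{i-1}\to A$ for its adjoint. Define
\[
\Phi:\cR_i\to\cR_{i+1},\quad (A,B)\mapsto(\coker f,A),\qquad
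\Psi:\cR_i\to\cR_{i-1},\quad (A,B)\mapsto (B,\ker f^\flat).
\]
The structure morphism of $\Phi(A,B)$ is adjoint to the projection $A\otimes X_i\to\coker f$, and that of $\Psi(A,B)$ is the inclusion. We record three facts.
\begin{enumerate}
\item[(a)] For each $r=(A,B,f)$, there is a natural exact sequence
\[
0\to(0,\ker f)\to r\to\Psi\Phi r\to0.
\]
\item[(b)] If $f^\flat$ is an epimorphism for the first term of a short exact sequence, then the sequence stays exact after applying $\Psi$.
\item[(c)] For $(0,K)\in\cR_j$ we have
\[
\Psi^m(0,K)=\bigl(K\otimes\mV_{m-1}(X_{j-m+1}),\,K\otimes\mV_m(X_{j-m})\bigr),
\]
and $f^\flat$ is an epimorphism for this triple if $0\le m\le N-2$.
\end{enumerate}
Here (a) holds since $\Psi\Phi r=(A,\operatorname{im}f)$, (b) is the snake lemma, and (c) follows from \eqref{EqV}.

\begin{proof}[Proof of Theorem~\ref{ThmSub}]
Put $r=(S,U)\in\cR_0$ and write $\Phi^jr=(A_j,A_{j-1},f_j)$ and $K_j=\ker f_j$. The object $A_j$ is a quotient of $S\otimes X_0\otimes\cdots\otimes X_{j-1}$ in which the images of all coevaluations vanish. It is thus a quotient of $S\otimes\mV_j(X_{-1})^\ast$, so $A_{N-1}=0$. Let $k\le N-2$ be maximal with $Z:=A_k\neq0$. Then $\Phi^{k+1}r=(0,Z)$.

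For $0\le j\le k$, apply $\Psi^j$ to the sequence (a) for $\Phi^jr$. By (b) and (c) it stays exact. We obtain a chain of epimorphisms
\begin{equation}\label{EqChain}
r\twoheadrightarrow\Psi\Phi r\twoheadrightarrow\cdots\twoheadrightarrow\Psi^{k+1}\Phi^{k+1}r=\bigl(Z\otimes\mV_k(X_1),\,Z\otimes\mV_{k+1}(X_0)\bigr),
\end{equation}
with kernels $(K_j\otimes\mV_{j-1}(X_1),K_j\otimes\mV_j(X_0))$. On first components, \eqref{EqChain} is an epimorphism from the simple object $S$ to a non-zero object, so it is an isomorphism. Hence $K_j\otimes\mV_{j-1}(X_1)=0$, which gives $K_j=0$ for $1\le j\le k$. Also $K_0=0$, since $U$ is a subobject. So \eqref{EqChain} is an isomorphism. Finally, $Z$ is simple because $Z\otimes\mV_k(X_1)$ is. This proves (1).

For (2), take $U\subset U'\subset S\otimes X$, with data $(r,k,Z)$ and $(r',k',Z')$. The morphism $r\to r'$ induces epimorphisms $A_j\to A'_j$ for $j\ge0$, so $k'\le k$. If $k'=k$, then $Z\to Z'$ is an isomorphism, and naturality of \eqref{EqChain} gives $U=U'$. So $k\in\{0,\dots,N-2\}$ strictly decreases along any strictly increasing chain of subobjects.
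\end{proof}

\subsection{Consequences}

\begin{corollary}\label{CorWeyl}
\begin{enumerate}
\item A tensor category generated by bounded objects is of moderate growth.
\item If $\cC$ is finite, $S$ is simple and $T$ is a composition factor of $S\otimes X$, then
\[
\FPdim T=\frac{[a-b]}{[a][b]}\,\FPdim S\qquad\text{for some }1\le b<a\le N-1.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem~\ref{ThmSub}(2). By Theorem~\ref{ThmSub}(1), each subobject of $S\otimes X$ has dimension $\frac{[a+1]}{[a]}\FPdim S$ for some $1\le a\le N-1$. Part (2) now follows from the identity $[b+1][a]-[a+1][b]=[a-b]$.
\end{proof}

\begin{corollary}\label{CorSquare}
Assume that $\cC$ is finite and $N\ge4$. Each proper non-zero subobject of $X\otimes X^\ast$ is invertible or has an invertible quotient. Hence one of the following holds.
\begin{enumerate}
\item $X\otimes X^\ast$ has length $2$.
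\item $N=2M$ with $M\ge3$, and $X\otimes X^\ast$ has a composition series with successive factors $\unit,V,g$, where $g$ is invertible and $V$ is strictly $M$-bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{ThmSub}, such a subobject comes from an isomorphism $X\simeq Z\otimes\mV_k(X_2)$ with $1\le k\le N-3$. As $[2]/[k+1]=\FPdim Z\ge1$, the object $Z$ is invertible and $k\in\{1,N-3\}$. By \eqref{EqV}, the quotient is invertible if $k=1$, and the subobject is invertible if $k=N-3$.

So the length is $2$ or $3$. If it is $3$, then the middle factor $V$ of a composition series starting with $\unit$ has dimension $[2]^2-2=2\cos(2\pi/N)$. By \ref{FP}, this forces $N/2$ to be an integer.
\end{proof}

\begin{corollary}\label{CorPiv}
Assume that $\operatorname{char}\bk=0$ and that $X$ is pivotal. Then $S\otimes X$ is semisimple for every simple $S$. Moreover, $\dim X\cdot\dim X^\ast=2+t+t^{-1}$ for a primitive $N$-th root of unity $t$.
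\end{corollary}
\begin{proof}
We use the two-coloured quantum numbers $[j]_{\mathbf R}$ and $[j]_{\mathbf R'}$ of \cite[\S 1.4]{CE}, for the parameters $\delta_1=\dim X^\ast$ and $\delta_2=\dim X$. The complexes $\mE_{N-1}(X)$ and $\mE_{N-1}(X^\ast)$ are acyclic, so additivity of traces gives $[N]_{\mathbf R}=0=[N]_{\mathbf R'}$. If one of the $\delta_i$ vanishes, these equations say that $N$ is even and that $N/2$ times the other one vanishes. After rescaling the isomorphism $X\simeq X^{\ast\ast}$, we can thus assume that $\delta_1=\delta_2$.

The Jones--Wenzl idempotent on $N-1$ strands then exists, by \cite[Example~1.4.6(2)]{CE}. By \cite[Theorems~3.1.3 and~3.1.5]{CE}, the cyclotomic part of $[N]_{\mathbf R}$ vanishes, which is the second claim. In particular $[j]_{\mathbf R}\neq0$ for $0<j<N$, so the Jones--Wenzl idempotents on $j<N$ strands all exist. Thus each $\mV_j(X)$ is a direct summand of $X_{j-1}\otimes\cdots\otimes X_0$, and the sequences \eqref{EqV} split. By Theorem~\ref{ThmSub}(1), every subobject of $S\otimes X$ is a direct summand.
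\end{proof}

\section{Projective case}\label{SecProj}

Throughout this section, $\operatorname{char}\bk=0$.

\subsection{Main result}

\begin{theorem}\label{ThmMain}
\begin{enumerate}
\item For every integer $M\ge2$, there is a non-semisimple finite tensor category generated by a simple projective object of dimension $2\cos(\pi/2M)$.
\item Conversely, let $X\neq0$ be a projective object with $\FPdim X<2$ in a non-semisimple finite tensor category. Then $\FPdim X=2\cos(\pi/2M)$ for an integer $M\ge2$, and $X$ is not pivotal.
\item If $M\ge4$ in part \textup{(2)}, then there are a fusion category $\cF$ and an object $W\in\cZ(\cF)$ of dimension $2\cos(\pi/M)$ such that
\[
\fB(W)=\unit\oplus W\oplus h,\qquad\text{with $h$ invertible},
\]
and such that the tensor category generated by $X\otimes X^\ast$ is equivalent to the category of $\fB(W)$-modules in $\cF$.
\end{enumerate}
\end{theorem}

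We prove part (1) in Sections~\ref{SecDual} and~\ref{SecOrder}, and the other parts in Section~\ref{SecConv}.

\subsection{A self-dual tensor category}\label{SecDual}

\subsubsection{}
For $M\ge3$, choose a primitive $4M$-th root of unity $q^{1/2}$. Let $L$ be the generator of the Verlinde category $\cC(\mathfrak{sl}_2,q)$, see \cite[\S 8.18]{EGNO}. It is self-dual, of dimension $2\cos(\pi/M)$. The braiding acts on $L\otimes L$ by $-q^{-3/2}$ on the summand $\unit$, and by $q^{1/2}$ on its complement. Equip $\Vecc_{\mZ/4M}$, with generator $\chi$, with the braiding $c_{\chi^i,\chi^j}=(-q^{-1/2})^{ij}$. Set
\[
\cS=\cC(\mathfrak{sl}_2,q)\boxtimes\Vecc_{\mZ/4M},\qquad V=L\boxtimes\chi .
\]
For $M=2$, we take instead $\cS=\Vecc_{\mZ/8}$, with $c_{\chi^i,\chi^j}=(-1)^{ij}$, and $V=\chi$.

In all cases $\cS$ is a braided fusion category, graded by $\mZ/4M$, and $V$ has degree $1$. Inverting $\chi$ gives a braided autoequivalence $\iota$ of $\cS$ with $\iota(V)\simeq{}^\ast V$. We put $B=\fB(V)$.

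\begin{lemma}\label{LemB}
The algebra $B$ vanishes in degrees above $2$, and $\FPdim B=4\cos^2(\pi/2M)$.
\end{lemma}
\begin{proof}
For $M=2$ we have $B=\unit\oplus V$. Let $M\ge3$. The braiding on $V\otimes V$ acts by $t=q^{-2}\neq-1$ on the summand $\chi^2$, and by $-1$ on its complement. Hence $B_2=\chi^2$.

The image of $\Sigma_3$ lies in both simple subobjects $B_2\otimes V$ and $V\otimes B_2$ of $V^{\otimes 3}$. These are distinct, unless $L$ is invertible. That happens only for $M=3$, and then $\Sigma_3=(1+t)(1+t+t^2)=0$. So $B_3=0$, and $\FPdim B=2+2\cos(\pi/M)$.
\end{proof}

\subsubsection{}\label{Proj}
Let $\cB$ be the finite tensor category of right $B$-modules in $\cS$, with forgetful functor $F:\cB\to\cS$. Its semisimple objects are the trivial modules, which form a copy of $\cS$. The projective cover of a simple object $s$ is $P_s=s\otimes B$. By Lemma~\ref{LemB}, the space
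\[
\Hom_{\cB}(P_u,P_s)=\Hom_{\cS}(u,s\otimes B)
\]
vanishes unless $\deg u-\deg s\in\{0,1,2\}$. If $\deg u=\deg s$, it is $\bk$ for $u=s$ and zero otherwise.

\subsubsection{}\label{Selfdual}
Let $\cB^\vee$ be the tensor category of left $B$-comodules in $\cS$. To $\delta:W\to V\otimes W$ we associate
\[
(\ev\otimes W)\circ(V\otimes c_{W,{}^\ast V})\circ(\delta\otimes{}^\ast V):\;W\otimes{}^\ast V\to W.
\]
This bijection matches the two Leibniz rules, by naturality of $c$. Under it, the $n$-th iterates are mates up to a half twist on $V^{\otimes n}$. The half twist commutes with $\Sigma_n$, so the two conditions in \ref{Nichols} correspond. Thus $\cB^\vee$ is the category of right $\fB({}^\ast V)$-modules, and $\iota$ yields a tensor equivalence $\cB\simeq\cB^\vee$.

\subsubsection{}
Let $\cB$ act on $\cS$ on the left, and $\cB^\vee$ on the right, through the forgetful functors. For a module $(U,a)$, a comodule $(W,d)$ and $m\in\cS$, consider the automorphism
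\begin{equation}\label{EqOmega}
\omega_{U,m,W}=(a\otimes m\otimes W)\circ(U\otimes c_{m,B}\otimes W)\circ(U\otimes m\otimes d)
\end{equation}
of $U\otimes m\otimes W$. Its inverse is obtained by inserting the antipode. Coassociativity of $d$ and associativity of $a$ give, respectively,
\begin{align*}
\omega_{U\otimes U',m,W}&=(U\otimes\omega_{U',m,W})\circ\omega_{U,U'\otimes m,W},\\
\omega_{U,m,W\otimes W'}&=\omega_{U,m\otimes W,W'}\circ(\omega_{U,m,W}\otimes W').
\end{align*}
So $\omega$ is the middle associator of a $(\cB,\cB^\vee)$-bimodule structure on $\cS$. Using \ref{Selfdual}, we obtain a $\cB$-bimodule category $\cM$.

\begin{lemma}
The bimodule category $\cM$ is invertible.
\end{lemma}
\begin{proof}
We must show that $W\mapsto(-\otimes W)$ is an equivalence from $\cB^\vee$ to the category of $\cB$-module endofunctors of $\cM$. A morphism of module functors from $-\otimes W$ to $-\otimes W'$ is in particular $\cS$-linear, so it has the form $\id\otimes f$. Precomposing $\omega_{B,\unit,W}$ with the unit of $B$ returns the coaction of $W$, so $f$ is a morphism of comodules. Hence our functor is fully faithful.

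Since $\cM$ is semisimple, it is an exact module category. Its category of module endofunctors therefore has dimension $\FPdim\cB=\FPdim\cB^\vee$, see \cite[\S 7.16]{EGNO}. We conclude by \cite[Proposition~6.3.3]{EGNO}.
\end{proof}

\subsection{The graded extension}\label{SecOrder}

For $z\in\bk^\times$, let $\sigma_z$ be the tensor autoequivalence of $\cB$ that multiplies the action $\rho:U\otimes V\to U$ by $z$.

\begin{lemma}\label{LemAut}
Every tensor autoequivalence $\psi$ of $\cB$ has a positive power that is isomorphic to some $\sigma_z$.
\end{lemma}
\begin{proof}
The functor $\psi$ preserves $\cS$, which has finitely many tensor autoequivalences up to isomorphism, by \cite[Theorem~2.31]{ENO1}. After passing to a power, we may assume that $\psi|_{\cS}=\id$.

We have $F(U)=\bigoplus_s\Hom(P_s,U)\otimes s$. The exact functor $\Hom(s,F\psi(-))$ is also represented by $P_s$, and $\End(P_s)=\bk$. So there is a unique isomorphism $\eta:F\psi\Rightarrow F$ that is the identity on $\cS$.

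We claim that $\eta$ is monoidal. Its failure to be monoidal is a natural automorphism of $F(U)\otimes F(U')$ that is the identity for $U,U'\in\cS$. The space of natural endomorphisms of this bifunctor is
\[
\bigoplus_{s,s',u,u'}\Hom(P_u,P_s)\otimes\Hom(P_{u'},P_{s'})\otimes\Hom(s\otimes s',u\otimes u').
\]
In a non-zero summand, $\deg u-\deg s$ and $\deg u'-\deg s'$ lie in $\{0,1,2\}$ and add up to $0$ modulo $4M\ge8$. So $u=s$ and $u'=s'$, by \ref{Proj}. A natural endomorphism is therefore determined by its values on $\cS\times\cS$, which proves the claim.

We may now assume that $\psi(U,\rho)=(U,\rho'_U)$, where $\rho'_U:U\otimes V\to U$ is natural in $U$ and satisfies the Leibniz rule. Every module is a quotient of the tensor product of a trivial module with the regular module $B$. Hence $\rho'$ is determined by the restriction $V\to B$ of $\rho'_B$ along the unit of $B$. For degree reasons, this restriction is a multiple $z$ of the inclusion. Thus $\rho'=z\rho$, and $z\neq0$ because $\psi$ is an equivalence.
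\end{proof}

\begin{prop}\label{PropOrder}
The class $\gamma\in\BrPic(\cB)$ of $\cM$ has finite order.
\end{prop}
\begin{proof}
Write $[\psi]\in\BrPic(\cB)$ for the class of an autoequivalence $\psi$. As a left module category, $\cM^{\mathrm{op}}$ is $\cS$ with $\cB$ acting through $\iota\circ F$. So $\iota$ gives an equivalence of left module categories $\cM\simeq\cM^{\mathrm{op}}$. Two invertible bimodule categories with the same underlying left module category differ by an autoequivalence. Hence $\gamma^2=[\psi]$ for some $\psi$. By Lemma~\ref{LemAut}, we have $\gamma^{2n}=[\sigma_z]$ for some $n>0$ and $z\in\bk^\times$.

The associator \eqref{EqOmega} is unchanged if we multiply the action of $V$ by $z$ and the coaction by $z^{-1}$. This means that $\gamma[\sigma_z]\gamma^{-1}=[\sigma_z]^{-1}$. As $\gamma$ commutes with $\gamma^{2n}$, it follows that $\gamma^{4n}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(1)]
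By Proposition~\ref{PropOrder} and \ref{Ext}, there is a finite tensor category $\cC=\bigoplus_{i\in\mZ/m}\cC_i$ with $\cC_0=\cB$ and $\cC_1=\cM$. Let $X\in\cC_1$ correspond to the unit of $\cS$. It is simple, and it is projective because $\cC_1$ is semisimple. For $U\in\cB$ we have
\[
\Hom(U,X\otimes X^\ast)=\Hom(U\otimes X,X)=\Hom_{\cS}(F(U),\unit).
\]
So $X\otimes X^\ast$ is the injective hull of $\unit$. Taking $U=P_s$ shows that it has the same composition factors as $B^\ast$. By Lemma~\ref{LemB}, $\FPdim X=2\cos(\pi/2M)$. The tensor subcategory generated by $X$ is finite, and it is not semisimple since it contains $I(\unit)\neq\unit$.
\end{proof}

\subsection{The converse}\label{SecConv}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(2)]
By \ref{FP}, $X$ is strictly $N$-bounded for some $N$. Since $\unit$ is not projective, $X$ is not invertible, so $N\ge4$. The injective object $X\otimes X^\ast$ has $I(\unit)\neq\unit$ as a direct summand. In particular it is not semisimple, so $X$ is not pivotal, by Corollary~\ref{CorPiv}.

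If $X\otimes X^\ast$ has length $2$, then it equals $I(\unit)$, which has an invertible top. So its dimension is $2$, and $N=4$. Otherwise $N$ is even by Corollary~\ref{CorSquare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(3)]
Put $A=X\otimes X^\ast$, and let $\cB$ now denote the tensor subcategory generated by $A$. By the previous proof, $A$ has factors $\unit,V,g$ as in Corollary~\ref{CorSquare}(2). Since $M\ge4$, the object $V$ is not invertible, so by that corollary it is not a subobject of $A$. As $I(\unit)$ has an invertible top, we get $A=I(\unit)$, and $A$ is uniserial. In the same way ${}^\ast X\otimes X\simeq I(\unit)$, and hence $X^\ast\otimes X\simeq A^\ast$ is the projective cover of $\unit$.

\emph{Step 1: the semisimple objects of $\cB$ form a fusion subcategory $\cF$.}
From $A^{\ast\ast}\simeq A$ and $A^\ast\simeq g^{-1}\otimes A$ we get $V^{\ast\ast}\simeq V$ and $V^\ast\simeq g^{-1}\otimes V$. By Corollary~\ref{CorPiv}, tensoring with $V$ on either side preserves semisimple objects. Each simple object of $\cB$ is a composition factor, and hence a direct summand, of a tensor product of copies of $V$ and $g^{\pm1}$. This proves Step 1. It also shows that $T\otimes X$ and $X\otimes T$ are semisimple and projective for all $T\in\cF$.

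\emph{Step 2: the inclusion $\cF\subset\cB$ has a tensor retraction.}
Let $\cM$ be the semisimple category of direct summands of objects $T\otimes X$, with $T\in\cF$. It consists of projective objects, so it is stable under the left action of $\cB$. The isomorphisms
\[
A\otimes X\simeq X\otimes A^\ast\qquad\text{and}\qquad X\otimes A\simeq (X\otimes{}^\ast X)\otimes X\simeq A^\ast\otimes X
\]
show that $\cM$ is also the category of direct summands of objects $X\otimes T$. For $S,T\in\cF$, the object $T^\ast\otimes S$ is semisimple, so
\[
\Hom(S\otimes X,T\otimes X)=\Hom(T^\ast\otimes S,I(\unit))=\Hom(S,T).
\]
Thus $T\mapsto T\otimes X$ is an equivalence $\cF\to\cM$, and similarly so is $T\mapsto X\otimes T$. The left action of $\cB$ on $\cM$ commutes with the right action of $\cF$. It therefore defines a tensor functor $\cB\to\mathrm{Fun}_{\cF}(\cM,\cM)\simeq\cF$, whose restriction to $\cF$ is an equivalence. This proves Step 2.

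By \cite[\S 5]{BLV}, a tensor functor with a section is the forgetful functor from the modules over a Hopf algebra $H\in\cZ(\cF)$. As a module, $H$ is the projective cover $A^\ast$ of $\unit$. Let $J$ be its augmentation ideal. Then $W=J/J^2\in\cZ(\cF)$ lies over $V^\ast$, the object $h=J^2$ is invertible, and $J^3=0$. Since $\cZ(\cF)$ is semisimple, we have $H=\unit\oplus W\oplus h$ in $\cZ(\cF)$, and this is a grading of $H$ as an algebra.

\emph{Step 3: $H\simeq\fB(W)$.}
In the associated graded Hopf algebra, the composite $W\otimes W\to h\to W\otimes W$ of product and coproduct is $e=1+c_{W,W}$. The braiding of a non-invertible simple object is not a scalar, so $e\neq0$. Hence $\operatorname{gr}H=\fB(W)$. It remains to show that the coproduct of $H$ is graded.

Write $e^2=(1+t)e$, so that $c_{W,W}$ acts on $h$ by $t$. The braid relation on $W^{\otimes3}$ gives $e_1e_2e_1=te_1$, where $e_1=e\otimes W$ and $e_2=W\otimes e$. It follows that $\dim W\cdot\dim W^\ast=(1+t)^2/t$, and that the double braiding of $h$ with $W$ is the scalar $t$. By Corollary~\ref{CorPiv}, $t$ has order $M$. So there are no non-zero morphisms in $\cZ(\cF)$ between components of $H$ and $H\otimes H$ whose degrees differ modulo $M$. These degrees differ by at most $3<M$ for the restriction of the coproduct to $J$. Hence the coproduct is graded.
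\end{proof}

\section{Odd case}\label{SecOdd}

\subsection{Two sporadic examples}

Let $\phi=2\cos(\pi/5)$ be the golden ratio.

\begin{theorem}\label{ThmOdd}
Assume that $p=\operatorname{char}\bk\in\{2,3\}$. There is a finite tensor category $\cD_p$, generated by an object $X$ with $\FPdim X=\phi$, with the following properties.
\begin{enumerate}
\item $X_{2i}\simeq X$ if and only if $p+1$ divides $i$. In particular, $\cD_p$ is not semisimple.
\item The numbers of simple objects of each dimension are as follows, and there are no other simple objects.
\[
\begin{array}{c|cccc}
 & 1 & \phi & \phi^2 & \phi^3\\ \hline
\cD_2 & 3 & 9 & 3 & 0\\
\cD_3 & 4 & 16 & 16 & 4
\end{array}
\]
\end{enumerate}
\end{theorem}

We define $\cD_p$ in Section~\ref{SecFib}, and complete the proof in Sections~\ref{SecFin} and~\ref{SecSimple}. From now on, we usually omit the symbol $\otimes$.

\subsection{A fibre product}\label{SecFib}

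\subsubsection{}
Let $\varphi_1\neq\varphi_2$ be the roots of $x^2=x+1$ in $\bk$, and set
\[
v=\varphi_1/\varphi_2=-\varphi_1^2 .
\]
Then $v+v^{-1}=-3$, so $v$ has order $p+1$ in $\bk^\times$.

Let $\Fib_i$ be the fusion category with simple objects $\unit,\tau$, with $\tau\tau\simeq\unit\oplus\tau$, whose non-trivial associator is the involution
\[
\begin{pmatrix}\varphi_i^{-1}&1\\ \varphi_i^{-1}&-\varphi_i^{-1}\end{pmatrix}.
\]
This is the usual Fibonacci category, which is defined over $\mZ[\phi]$. It has a self-duality $\ev:\tau\tau\to\unit$, $\co:\unit\to\tau\tau$ with $\ev\circ\co=\varphi_i$.

\subsubsection{}
Put $m_0=\unit$ and $m_1=\tau$. Then $F_i(A)_{ab}=\Hom(m_a,A\otimes m_b)$ defines a faithful exact monoidal functor $F_i$ from $\Fib_i$ to $2\times2$ matrices of vector spaces. Let $\cP$ be the category of triples
\[
(A_1,A_2,\theta),\qquad A_i\in\Fib_i,\quad \theta:F_1(A_1)\xrightarrow{\sim}F_2(A_2).
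\]
Kernels, cokernels, tensor products and duals are formed componentwise, so $\cP$ is a tensor category. The objects $A_1$ and $A_2$ have the same class in $\mZ\unit\oplus\mZ\tau$, and we say that the triple \textbf{lies over} this class.

An object over $\unit$ is determined by $t=\theta_{00}/\theta_{11}\in\bk^\times$. We denote this invertible object again by $t$.

The matrix $F_i(\tau)$ has one-dimensional entries in positions $01$, $10$ and $11$, and we fix bases of these. An object over $\tau$ is determined by $x=\theta_{01}/\theta_{11}$ and $y=\theta_{10}/\theta_{11}$, and we denote it by $T(x,y)$. Clearly
\begin{equation}\label{EqFree}
s\otimes T(x,y)\otimes t\simeq T(sx,yt).
\end{equation}

\begin{lemma}\label{LemX}
There is an object $X\in\cP$ over $\tau$ with $X^\ast\simeq vX$. It satisfies ${}^\ast X\simeq Xv$ and $X_{2i}\simeq v^iXv^{-i}$.
\end{lemma}
\begin{proof}
As in \cite{EO}, the morphism $F_i(\ev)$ is given by scalars $e^i_{ab}$ that pair the entries $ab$ and $ba$. By the snake relation, $F_i(\co)$ is given by the scalars $1/e^i_{ba}$. The entry $00$ of $\ev\circ\co=\varphi_i$ thus reads $e^i_{01}/e^i_{10}=\varphi_i$.

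Put $r_{ab}=e^1_{ab}e^2_{11}/(e^2_{ab}e^1_{11})$, so that $r_{01}=vr_{10}$. There is a non-zero morphism $T(x',y')\otimes T(x,y)\to\unit$ if and only if $x'y=r_{01}$ and $y'x=r_{10}$. So $X=T(r_{10},1)$ has dual $T(r_{01},1)\simeq vX$. The other statements follow by taking duals.
\end{proof}

We let $\cD_p\subset\cP$ be the tensor subcategory generated by $X$. Theorem~\ref{ThmOdd}(1) follows from Lemma~\ref{LemX} and \eqref{EqFree}.

\begin{lemma}\label{LemRel}
There are exact sequences
\begin{equation}\label{EqSeq}
0\to vXv\to XX\to v^{-1}\to0,\qquad 0\to\unit\to XvX\to v^{-1}Xv^{-1}\to0,
\end{equation}
and isomorphisms
\begin{gather}
XvXX\simeq X\oplus Xv^2Xv,\qquad XXvX\simeq X\oplus Xv^{-1}Xv^{-1},\label{EqSplit}\\
Xv^{-1}X\simeq vXv^2Xv.\label{EqMove}
\end{gather}
\end{lemma}
\begin{proof}
The kernel $K$ of $\ev:X_1X_0\to\unit$ lies over $\tau$. By adjunction, its inclusion gives epimorphisms $X_2K\to X_0$ and $KX_{-1}\to X_1$. Their kernels $t$ and $s$ lie over $\unit$. By adjunction again, $K\simeq X_3t$ and $K\simeq sX_{-2}$. Since $X_3\simeq v^2Xv^{-1}$ and $X_{-2}\simeq v^{-1}Xv$, formula \eqref{EqFree} gives $K\simeq v^2Xv$. This is the first sequence in \eqref{EqSeq}, and the second is a twist of its dual.

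By the snake relations, $X_0X_1X_0$ has the direct summand $X_0$, and $X_1X_0X_1$ has the direct summand $X_1$. This gives \eqref{EqSplit}. The complement of $X_0$ in $X_0X_1X_0$ is both the kernel $Xv^2Xv$ of $X\otimes\ev$ and the cokernel $v^{-1}Xv^{-1}X$ of $\co\otimes X$. This gives \eqref{EqMove}.
\end{proof}

\subsection{Finiteness}\label{SecFin}

\subsubsection{}
A \textbf{word} is a tensor product of copies of $X$ and powers of $v$. Its \textbf{size} is the number of copies of $X$. The objects of $\cD_p$ are the subquotients of direct sums of words. Up to powers of $v$ at both ends, a word of positive size has the form
\[
\langle a_1,\dots,a_n\rangle:=Xv^{a_1}X\cdots v^{a_n}X,\qquad a_i\in\mZ/(p+1).
\]
By \eqref{EqMove}, we have the \textbf{move}
\[
\langle\dots,a,-1,b,\dots\rangle\;\sim\;\langle\dots,a+1,2,b+1,\dots\rangle,
\]
where $a$ or $b$ may be absent, and $\sim$ means isomorphic up to powers of $v$ at both ends.

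\begin{lemma}\label{LemWords}
Moves transform each word of size greater than $p$ into one whose first entry is $0$ or $1$, or into one in which entries $0$ and $1$ are adjacent.
\end{lemma}
\begin{proof}
We may assume that the first entry is $-1$ or $2$.

Let $p=2$, so that $-1=2$. Moves at the first entry can make the second entry $2$. Moves at the second entry can then make the first entry $0$.

Let $p=3$. After a move, the word begins with $\langle3,b,d\rangle$. We go through the values of $b$.
\begin{itemize}
\item If $b=3$, use $\langle3,3\rangle\sim\langle0,2\rangle$.
\item If $b=1$, use $\langle3,1\rangle\sim\langle2,2\rangle\sim\langle1,3\rangle$.
\item If $b=2$, then $\langle3,2,d\rangle\sim\langle2,3,d\rangle\sim\langle3,2,d+1\rangle$, so we can arrange that $d=3$. Then $\langle3,2,3\rangle\sim\langle3,3,2\rangle$, which is the first case.
\item If $b=0$, then $\langle3,0,1\rangle$ and $\langle3,0,0\rangle\sim\langle2,1,0\rangle$ contain adjacent entries $0$ and $1$. The words $\langle3,0,2\rangle\sim\langle3,3,3\rangle$ and $\langle3,0,3\rangle\sim\langle3,1,2\rangle$ reduce to the first two cases.\qedhere
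\end{itemize}
\end{proof}

\subsubsection{}
Set $C=Xv^2X$ if $p=2$, and $C=Xv^{-1}Xv^2X$ if $p=3$. Applying \eqref{EqMove} once, respectively twice, gives
\begin{equation}\label{EqC}
C\simeq vCv.
\end{equation}

\begin{prop}
The tensor category $\cD_p$ is finite.
\end{prop}
\begin{proof}
Let $w$ be a word of size greater than $p$. We claim that $Cw$ is a direct sum of objects $v^jCw'$, with $w'$ a word of smaller size. We apply Lemma~\ref{LemWords} to $w$. If entries $0$ and $1$ are adjacent, then $w$ itself decomposes by \eqref{EqSplit}. Otherwise the first entry $a$ of $w$ is $0$ or $1$. By \eqref{EqC}, we can change the power of $v$ between $C$ and the first $X$ of $w$ to $v^{1-a}$, at the cost of a power of $v$ on the far left. Now apply \eqref{EqSplit} to the last $X$ of $C$ and the first two of $w$. This proves the claim.

Let $Q$ be the direct sum of the finitely many objects $v^jCw'$ with $w'$ of size at most $p$. By induction, $Cw$ is a direct summand of a direct sum of copies of $Q$, for every word $w$. Since $w\subset{}^\ast C\,Cw$, each object of $\cD_p$ is a subquotient of a direct sum of copies of the single object ${}^\ast C\,Q$. Hence $\cD_p$ is finite, by \cite[Proposition~2.14]{De}.
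\end{proof}

The projection $\cD_p\to\Fib_1$ is a tensor functor, so $\FPdim X=\phi$.

\subsection{Simple objects}\label{SecSimple}

\begin{lemma}\label{LemY}
Put $Y_t=XtX$ for $t\in\bk^\times$, and let $s,s',t'\in\bk^\times$.
\begin{enumerate}
\item $Y_t$ is simple unless $t\in\{1,v\}$.
\item If $sY_ts'\simeq Y_{t'}$, then $t'\in\{t,v/t\}$.
\item If $sY_ts'\simeq Y_t$, then $s=s'$ and $s^3=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The object $Y_t$ lies over $\unit\oplus\tau$. In bases adapted to this decomposition, $\theta_{00}$, $\theta_{01}$ and $\theta_{10}$ are scalars and $\theta_{11}$ is a $2\times2$ matrix. Up to rescaling the bases and $t$, this matrix is $\mathrm{diag}(t,1)$ multiplied by the two associators, one on each side. So its entries are polynomials of degree $1$ in $t$, and its determinant is a multiple of $t$.

A proper non-zero subobject forces an off-diagonal entry of $\theta_{11}$ to vanish. By \eqref{EqSeq}, the two off-diagonal entries have the roots $1$ and $v$. This proves (1).

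The product of the off-diagonal entries, divided by the determinant, is invariant under isomorphisms and under tensoring with $s$ and $s'$. It is a non-zero constant times $(t-1)(t-v)/t$. This proves (2).

An isomorphism multiplies $\theta_{00}$, $\theta_{01}$, $\theta_{10}$ and $\det\theta_{11}$ by scalars of the form $\lambda$, $\mu$, $\mu$ and $\lambda\mu$. Passing to $sY_ts'$ multiplies them by $ss'$, $s$, $s'$ and $1$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOdd}(2)]
By \eqref{EqSeq}, a word with an entry $0$ or $1$ has a filtration by words of smaller size. By Lemma~\ref{LemWords} and its proof, every simple object is therefore a composition factor of one of
\[
v^i,\qquad v^iXv^j,\qquad v^iY_{v^{-1}}v^j,\qquad v^iC .
\]
The first three families consist of simple objects. The first two contain $p+1$ and $(p+1)^2$ isomorphism classes. For $p=2$, the last two families coincide, and they contain $3$ classes by \eqref{EqC} and Lemma~\ref{LemY}(3).

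Let $p=3$. Then $s^3=1$ implies $s=1$, so the third family contains $16$ classes. We show that $C=S\otimes X$ is simple, where $S=Y_{v^{-1}}v^2$. If not, Theorem~\ref{ThmSub} gives $S\simeq Z\otimes\mV_k(X^\ast)$ with $k\in\{1,2\}$. Here $\mV_1(X^\ast)\simeq vX$, and $\mV_2(X^\ast)\simeq v^2Xv$ because $X_2X_1\simeq X_1X_0$. So $Z$ lies over $\tau$, and $S\simeq sY_tv^j$ with $s,t\in\bk^\times$ and $j\in\{0,1\}$. By Lemma~\ref{LemY}(2), we have $t=v^{-1}$ or $t=v^2$. By Lemma~\ref{LemY}(3) and \eqref{EqMove}, these force $j\equiv2$ and $j\equiv3$ modulo $4$, respectively. This is a contradiction.

Finally, $C$ lies over $\unit\oplus\tau\oplus\tau$. The scalar $\theta_{00}\det\theta_{10}/\det\theta_{11}$ is invariant under isomorphisms, and tensoring with $v$ on the left multiplies it by $v$. So the four objects $v^iC$ are distinct.
\end{proof}

\begin{question}
Let $X$ be a strictly $N$-bounded object in a finite tensor category, with $N$ odd. Must $X$ be pivotal if $N\ge7$? Must it be pivotal if $\operatorname{char}\bk\notin\{2,3\}$?
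\end{question}

\end{document}
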